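\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\nil}{\mathrm{nil}}
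\newcommand{\sss}{\mathrm{ss}}
\newcommand{\tw}{\widetilde{\omega}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Monodromy and $E_1$-degeneration over Witt rings]{Monodromy and $E_1$-degeneration for semi-stable reductions over Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the obstruction to the DR-decomposability of the special fiber of a semi-stable reduction over the Witt ring is the Bockstein of its monodromy class. For surfaces we deduce that the Hodge to log de Rham spectral sequence degenerates at $E_1$ whenever the double curves are ordinary, with no condition on the components. Elliptic modular surfaces show that supersingular double curves can prevent degeneration. In any dimension less than the residue characteristic, we bound the failure of degeneration by the Hodge numbers of the singular locus.
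\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $W=W(k)$, and let $K$ be the fraction field of $W$. Deligne and Illusie \cite{DI} proved that a lifting modulo $p^2$ of a smooth $k$-variety splits its de Rham complex in degrees less than $p$. Hence the special fiber of a smooth projective $W$-scheme of relative dimension less than $p$ satisfies Hodge to de Rham degeneration and Kodaira-Akizuki-Nakano vanishing.

In this paper a \emph{semi-stable reduction} is a connected regular projective flat $W$-scheme $X$ whose special fiber $X_0$ is a reduced simple normal crossing divisor. Let $d$ be its relative dimension, $\omega^\bullet$ its relative log de Rham complex, and $\omega_0^\bullet=\omega^\bullet|_{X_0}$. One calls $X_0$ \emph{DR-decomposable} if $\tau_{<p}F_*\omega_0^\bullet$ is isomorphic in the derived category to the sum of its shifted cohomology sheaves. When $d<p$, this implies the $E_1$-degeneration of
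\begin{equation}\label{eq_hodge}
E_1^{ij}=H^j(X_0,\omega_0^i)\Rightarrow H^{i+j}(X_0,\omega_0^\bullet).
\end{equation}
Illusie asked whether $X_0$ is always DR-decomposable (Problem 7.14 \cite{Ill02}). Sheng and Shentu \cite{SS1} showed that it is not, by blowing up smooth $W$-schemes along centers in the special fiber. They also showed that these blow-ups do not change \eqref{eq_hodge}. The question behind Illusie's problem therefore remains.

\begin{prob}\label{prob}
What is left of the Deligne-Illusie theorem for a semi-stable reduction over $W$? When is $X_0$ DR-decomposable, when does \eqref{eq_hodge} degenerate, and which vanishing theorems hold?
\end{prob}

Our answer is that the only obstacle is the monodromy. The monodromy defines a class $\nu$ in $H^1$ of the log tangent sheaf of $X_0$, and the obstruction to DR-decomposability is the Bockstein of $\nu$ (Theorem \ref{thm_ob}). The class $\nu$ comes from the singular locus of $X_0$. So hypotheses on the singular locus alone control the Hodge theory of $X_0$, however pathological its components may be.

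The result is cleanest for $d=2$, where it holds for every $p$: \emph{the spectral sequence \eqref{eq_hodge} degenerates at $E_1$ if the double curves of $X_0$ are ordinary}. In general the defect is bounded by the $a$-number of the double curves (Theorem \ref{thm_surface}). In the absence of torsion we also get a criterion in terms of the monodromy of the generic fiber (Corollary \ref{cor_generic}). Kodaira vanishing holds for all semi-stable surfaces (Proposition \ref{prop_H1}). A hypothesis is needed for degeneration: on the elliptic modular surface of Iwahori level, whose double curves are supersingular, each nonzero cusp form of weight one produces a non-closed log one-form (\S3).

For arbitrary $d<p$, we bound the rank of each differential of the conjugate spectral sequence by the Hodge numbers of the strata of the singular locus. We also prove degeneration when the Hodge cohomology of $X$ has no short cyclic summand (Theorem \ref{thm_higher}), and Kodaira-Akizuki-Nakano vanishing in degrees at most $d-2$ when it holds on the singular strata (Corollary \ref{cor_KAN}). For $d\geq3$ this is only a partial answer to the last two questions of Problem \ref{prob}. In particular, we do not know whether an ordinary singular locus forces degeneration when $d\geq 3$.

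Earlier positive results put a hypothesis on the whole of $X_0$. Kato \cite{Kato} assumes a lifting over $(W_2,1\mapsto0)$, and Nakkajima and Yobuko \cite{NY} obtain such a lifting from a quasi-$F$-splitting. Degeneration is also known when all strata, including the components, are ordinary (see \cite{Ill90}), and it is invariant under admissible blow-ups \cite{SS2}. Our method is guided by the Sen operator of Drinfeld and Bhatt-Lurie \cite{BL}, whose logarithmic version is studied by Min and Wang \cite{MW}. In the smooth case, Petrov \cite{Petrov} showed that the extension class in degree $p$ is the Bockstein of a class defined by the Sen operator. Theorem \ref{thm_ob} is a phenomenon of the same kind in degree one. Our proofs do not use prismatic cohomology.

\section{DR-decomposability and monodromy}
We use log geometry in the sense of \cite{Kato}. The divisor $X_0$ gives $X$ a log structure, for which $X$ is log smooth over $(W,1\mapsto p)$. Then $X_0$ is log smooth of Cartier type over $(k,1\mapsto0)$. Let $T$ be the dual of $\omega^1$. For a vector bundle $V$ on $X$ we write $V_0=V/pV$. The scheme $X_0$ is Gorenstein with dualizing sheaf $\omega_0^d$. We denote by $Y^{(m)}$ the disjoint union of the $(m+1)$-fold intersections of its components, so that $Y^{(m)}$ is smooth of dimension $d-m$.

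Since $k$ is perfect, we may work with the absolute Frobenius $F$ of $X_0$. Put $\DR=F_*\omega_0^\bullet$. The Cartier isomorphism gives $\sH^i(\DR)\cong\omega_0^i$, and hence the conjugate spectral sequence
\begin{equation}\label{eq_conj}
E_2^{ji}=H^j(X_0,\omega_0^i\otimes V)\Rightarrow H^{i+j}(X_0,\DR\otimes V).
\end{equation}
The symbol $d_r$ always refers to \eqref{eq_conj}. Set
$$h^n(V)=\sum_{i+j=n}\dim H^j(X_0,\omega_0^i\otimes V),\qquad b^n(V)=\dim H^n(X_0,\DR\otimes V).$$
We omit $V$ when it is $\sO_X$. Thus \eqref{eq_hodge} degenerates at $E_1$ if and only if $h^n=b^n$ for all $n$.

Let $\ob\in\Ext^2(\omega_0^1,\sO_{X_0})=H^2(X_0,T_0)$ be the extension class of $\tau_{\leq1}\DR$. On $H^j(X_0,\omega_0^1\otimes V)$, the differential $d_2$ is the cup product with $\pm\ob$.

\begin{thm}[Theorem 3.5 \cite{DI}, Theorem 4.12 \cite{Kato}, Theorem 2.3 \cite{SS1}]\label{thm_kato}
Up to sign, $\ob$ is the obstruction to lifting the log scheme $X_0$ over $\mathbf W_2=(W_2,1\mapsto0)$. It vanishes if and only if $X_0$ is DR-decomposable.
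\end{thm}

The equality of the two classes is the cocycle computation of \cite{DI}. One chooses local liftings over $\mathbf W_2$, with liftings $F_a$ of Frobenius and isomorphisms $g_{ab}$ on the overlaps. The maps $p^{-1}F_a^*$ split $\tau_{\leq1}\DR$ locally. The differences between $F_ag_{ab}$ and $g_{ab}F_b$ are homotopies between these splittings, and their coboundary is, up to sign, the cocycle $g_{ab}g_{bc}g_{ca}$.

Theorem \ref{thm_kato} does not use the lifting $X$. To bring it in, let $\tw^1$ be the sheaf of log differentials of $X$ over $W$, where $W$ now has the trivial log structure. In a chart $x_1\cdots x_r=p$, it is generated by $\dlog x_1,\dots,\dlog x_r,\dd x_{r+1},\dots,\dd x_{d+1}$ with the single relation $p\sum_{i\leq r}\dlog x_i=0$. So there is an exact sequence
\begin{equation}\label{eq_mon}
0\to\sO_{X_0}\xrightarrow{\ \dlog p\ }\tw^1\to\omega^1\to0.
\end{equation}

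\begin{defn}
The \emph{monodromy class} $\nu\in\Ext^1_X(\omega^1,\sO_{X_0})=H^1(X_0,T_0)$ is the class of \eqref{eq_mon}.
\end{defn}

For a vector bundle $V$ on $X$, let $\widetilde\beta:H^j(X_0,V_0)\to H^{j+1}(X,V)$ be the boundary map of $0\to V\xrightarrow{p}V\to V_0\to0$. Its reduction modulo $p$ is the Bockstein $\beta$. The map $\beta$ is $k$-linear, it satisfies the Leibniz rule, and its kernel consists of the classes which lift to $V/p^2V$.

\begin{thm}\label{thm_ob}
One has $\ob=\pm\beta(\nu)$. Moreover, the following are equivalent:
\begin{enumerate}
\item $X_0$ is DR-decomposable;
\item $\nu$ lifts to $H^1(X,T/p^2T)$;
\item $X_0$ can be smoothed to first order in characteristic $p$, that is, it has a log smooth lifting over $(k[t]/t^2,1\mapsto t)$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $R=W[t]/t^2$ the log structure with one generator $\tau\mapsto p+t$. Choose an affine cover $\{U_a\}$ of $X$, log smooth liftings $\sU_a$ of $U_a$ over $R$, and isomorphisms $g_{ab}:\sU_b\to\sU_a$ of liftings on the overlaps. Write $g_{ab}g_{bc}g_{ca}=1+t\,c_{abc}$, where $c$ is a $2$-cocycle with values in $T$. We base change these data along three homomorphisms out of $R$, each time with the induced log structure.

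The map $R\to W_2$, $t\mapsto-p$, induces the log scheme $\mathbf W_2$. It turns the $\sU_a$ into local liftings of $X_0$ with cocycle $1-p\,c$. By Theorem \ref{thm_kato}, $\ob$ is the class of $\pm c$ modulo $p$.

The map $R\to k[t]/t^2$ shows in the same way that $c$ modulo $p$ is the obstruction in (3).

Finally consider $R\to W[u]/u^2$, $t\mapsto pu$. Here $\tau$ maps to $p(1+u)$, so $(1+u)^{-1}\tau$ is a generator of the log structure with image $p$. Therefore the constant deformation $X[u]$ is a global log smooth lifting of $X$ over this base, with $\tau$ sent to the section $(1+u)p$ of its log structure. Choose isomorphisms of liftings $\phi_a:\sU_a\otimes_RW[u]/u^2\to U_a[u]$, and write $\phi_ag_{ab}\phi_b^{-1}=1+u\,n_{ab}$. The $1$-cochain $n$ has values in $T$, and its coboundary is $pc$. Thus its reduction $\bar n$ is a cocycle, and $[c]=\widetilde\beta[\bar n]$.

It remains to identify $\bar n$. The composite $R\to k[u]/u^2$ factors through $k$. So modulo $p$ the source of $\phi_a$ is the constant deformation of $U_a\otimes k$, with $\tau$ sent to the section $p$, and $g_{ab}$ is the identity. Hence $\phi_a$ reduces to an infinitesimal automorphism $1+u\theta_a$ of the log scheme $(U_a\otimes k)[u]$ which pulls $(1+u)p$ back to $p$. This means that $\theta_a$ is a homomorphism $\tw^1\to\sO_{X_0}$ with $\theta_a(\dlog p)=-1$. The maps $-\theta_a$ are local splittings of \eqref{eq_mon}, and $\bar n_{ab}=\theta_a-\theta_b$. So $[\bar n]=\pm\nu$, which proves the theorem.
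\end{proof}

We now locate $\nu$ on the singular locus. Define $\sQ$ by the exact sequence
\begin{equation}\label{eq_Q}
0\to\sO_{X_0}\to\sO_{Y^{(0)}}\to\sQ\to0,
\end{equation}
and let $\gamma:H^j(X_0,\sQ\otimes V)\to H^{j+1}(X_0,V_0)$ be the boundary map. There is a residue map $\tw^1\to\sO_{Y^{(0)}}$. It kills $\dd f$ for every function $f$, and sends $\dlog m$ to the locally constant function given by the orders of $m$ along the components of $X_0$. It sends $\dlog p$ to $1$, so it maps \eqref{eq_mon} to \eqref{eq_Q}. Let $\res:\omega^1\to\sQ$ be the induced map. Then $\nu$ is the pullback of \eqref{eq_Q} along $\res$.

\begin{cor}\label{cor_d2}
For $\alpha\in H^j(X_0,\omega_0^1\otimes V)$ one has
$$d_2\alpha=\pm\beta(\gamma\res\alpha)\pm\gamma\res(\beta\alpha).$$
\end{cor}

\begin{proof}
The Leibniz rule gives $\beta(\nu)\cup\alpha=\beta(\nu\cup\alpha)+\nu\cup\beta\alpha$. The cup product with $\nu$ is $\pm\gamma\circ\res$.
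\end{proof}

The next corollary gives an affirmative case of Illusie's problem under a hypothesis on the double locus only.

\begin{cor}
Suppose $X_0=Y_1\cup Y_2$, and let $\sN$ be the normal bundle of $D=Y_1\cap Y_2$ in $Y_1$. If $H^1(D,T|_D\otimes\sN^m)=0$ for $m=-1,0,1$, then $X_0$ is DR-decomposable.
\end{cor}

\begin{proof}
Here $\sQ\cong\sO_D$, and $\nu$ is up to sign the boundary of $\res\in H^0(D,T|_D)$. Let $Z=2Y_1\cap2Y_2$. The ideal of $D$ in $Z$ has a filtration with graded pieces $\sN^{-1}$, $\sN$ and $\sO_D$, so $\res$ extends to a section of $T|_Z$. The boundary of this section for
$$0\to T/p^2T\to T|_{2Y_1}\oplus T|_{2Y_2}\to T|_Z\to0$$
lifts $\pm\nu$.
\end{proof}

\section{Examples}
In this section we exhibit, for every $p$, a semi-stable surface with supersingular double curves for which \eqref{eq_hodge} does not degenerate. As in Mumford's examples \cite{Mumford}, the non-closed forms come from an inseparable cover.

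\subsection{The surfaces}
Let $M\geq5$ be prime to $p$. Let $C$ and $C'$ be the compactified modular curves over $W$ of levels $\Gamma_1(M)$ and $\Gamma_1(M)\cap\Gamma_0(p)$. We use the following facts from \cite{DR}. The curve $C$ is smooth, and $C'$ is a semi-stable reduction. The special fiber of $C'$ consists of two copies $C_1,C_2$ of $C_0=C\otimes k$, which cross at the supersingular points. The projection $C'\to C$ is the identity on $C_1$ and the $k$-linear Frobenius $\mathrm{Fr}$ on $C_2$. The cusps of $C'$ are disjoint sections of the smooth locus, along which the projection has ramification index $1$ or $p$.

Let $\sE\to C$ be the elliptic modular surface. It is smooth over $W$, and its fibers over the cusps are polygons. The only singularities of $\sE\times_CC'$ lie over the cusps and have the form $xy=q^p$. They are resolved by successively blowing up sections. The result $X$ is a semi-stable reduction with $X_0=Y_1\cup Y_2$, where $Y_i$ lies over $C_i$. The double curve $D=Y_1\cap Y_2$ is the disjoint union of the supersingular fibers.

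\subsection{Non-closed forms}
Let $\lambda$ be the Hodge bundle on $C_0$, and let $S_1=H^0(C_0,\lambda(-\mathrm{cusps}))$ be the space of cusp forms of weight one over $k$.

\begin{prop}\label{prop_example}
There is a linear map $S_1\to H^0(X_0,\omega_0^1)$, $g\mapsto\alpha_g$, such that $\dd\alpha_g\neq0$ whenever $g\neq0$.
\end{prop}

\begin{proof}
Let $f:Y_2\to C_2$ and $h:Y_2\to\sE_0$ be the projections. Write $\Omega^1(\log)$ for forms with log poles over the cusps. The quotient of $\Omega^1_{\sE_0}(\log)$ by the forms coming from $C_0$ is the pullback of $\lambda$. Since $\mathrm{Fr}^*$ kills the log forms on $C_0$ and $\mathrm{Fr}^*\lambda=\lambda^p$, the map $h^*$ induces
$$\iota:f^*\lambda^p\to\Omega^1_{Y_2}(\log).$$
Let $\mathrm{Ha}\in H^0(C_2,\lambda^{p-1})$ be the Hasse invariant, and put $\alpha_g=\iota(g\cdot\mathrm{Ha})$. As $g$ vanishes at the cusps and $\mathrm{Ha}$ at the supersingular points, $\alpha_g$ is a section of $\Omega^1_{Y_2}(-D)$. So it is a section of $\omega_0^1|_{Y_2}=\Omega^1_{Y_2}(\log D)$ which vanishes on $D$, and we extend it by zero on $Y_1$.

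At the generic point write $g\cdot\mathrm{Ha}=v\,\mathrm{Fr}^*e$, with $e$ a generator of $\lambda$ and $v\in k(C_2)$. Lift $e$ to a rational one-form $\tilde e$ on $\sE_0$. Then $\alpha_g=v\,h^*\tilde e$. The map $h^*$ kills two-forms, so $\dd\alpha_g=\dd v\wedge h^*\tilde e$. The form $h^*\tilde e$ is nonzero on the generic fiber of $f$. Hence $\dd\alpha_g=0$ forces $v$ to be a $p$-th power.

Suppose this happens with $g\neq0$. Then the divisor of $g\cdot\mathrm{Ha}$ is $p\mathfrak d$, with $\mathfrak d$ effective of degree $\deg\lambda$. But $\mathfrak d$ contains the cusps and the $(p-1)\deg\lambda$ supersingular points. This is a contradiction.
\end{proof}

The eta products $\eta(z)\eta(23z)$ and $\eta(2z)\eta(22z)$ are cusp forms of weight one and levels $23$ and $44$. One of these levels is prime to $p$, and for that level $S_1\neq0$ by semicontinuity. So \eqref{eq_hodge} does not degenerate at $E_1$ for the corresponding $X$.

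\section{An $E_1$-degeneration theorem for surfaces}
Suppose $d=2$, and let $D=Y^{(1)}$ be the disjoint union of the double curves. Its $a$-number $a(D)$ is the dimension of the kernel of $F$ on $H^1(D,\sO_D)$. It is zero exactly when all double curves are ordinary. Let $A$ be the cokernel of the difference of the restriction maps
$$P=\Pic^0(Y^{(0)})_{\mathrm{red}}\longrightarrow J=\Pic^0(D).$$
This is an abelian variety, and we write $f(A)$ for its $p$-rank. The aim of this section is the following theorem.

\begin{thm}\label{thm_surface}
Let $X$ be a semi-stable reduction of relative dimension two, with $p$ arbitrary. Let $\delta$ be the rank of $\dd:H^0(X_0,\omega_0^1)\to H^0(X_0,\omega_0^2)$. Then the numbers $h^n-b^n$ for $n=0,\dots,4$ are $0,\delta,2\delta,\delta,0$. Moreover:
\begin{enumerate}
\item $\delta\leq a(D)$;
\item $2\delta\leq\dim H^2(X_0,\sO_{X_0})$;
\item if $H^2(X,\omega^\bullet)$ is torsion free, then $\delta\leq\dim A-f(A)$.
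\end{enumerate}
In particular, \eqref{eq_hodge} degenerates at $E_1$ if the double curves are ordinary, or if $\dim H^2(X_0,\sO_{X_0})\leq1$.
\end{thm}

A finite dimensional vector space $H$ with a $p$-linear endomorphism $F$ decomposes as $H_{\sss}\oplus H_{\nil}$, with $F$ bijective on the first summand and nilpotent on the second. Both summands are exact functors of $H$. Put
$$I=\gamma H^1(X_0,\sQ)=\ker\bigl(H^2(X_0,\sO)\to H^2(Y^{(0)},\sO)\bigr).$$
The theorem rests on two propositions, which hold for all $d$ and $p$.

\begin{prop}\label{prop_key}
For $\alpha\in H^0(X_0,\omega_0^1)$, the class $d_2\alpha\in H^2(X_0,\sO)$ is the nilpotent component of $\pm\gamma\res(\beta\alpha)$. It lies in $I$ and is killed by $F$.
\end{prop}

\begin{prop}\label{prop_H1}
The map $H^1(X_0,\omega_0^\bullet)\to H^1(X_0,\sO)$ is surjective. If $d\geq2$ and $L$ is an ample line bundle on $X$, then $H^1(X_0,L_0^{-1})=0$.
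\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm_surface}]
The only possible differentials in \eqref{eq_conj} are
$$d_2:H^0(\omega_0^1)\to H^2(\sO),\qquad d_2:H^0(\omega_0^2)\to H^2(\omega_0^1).$$
For $\alpha\in H^0(\omega_0^1)$ and $\alpha'\in H^0(\omega_0^2)$ we have $\alpha\alpha'=0$. The spectral sequence is multiplicative, so $d_2\alpha\cdot\alpha'=\pm\alpha\cdot d_2\alpha'$. By Serre duality the two differentials have the same rank, which is $h^1-b^1$. Let $z$ be the dimension of the space of closed forms in $H^0(\omega_0^1)$. By Proposition \ref{prop_H1},
\begin{equation}\label{eq_b1}
b^1=z+\dim H^1(X_0,\sO).
\end{equation}
Hence $h^1-b^1=\delta$, and the first assertion follows. Proposition \ref{prop_key} now gives
\begin{equation}\label{eq_delta}
\delta\leq\dim\ker(F|I)\leq\dim I_{\nil}.
\end{equation}

Consider the resolution $0\to\sO_{X_0}\to\sO_{Y^{(0)}}\to\sO_D\to\sO_{Y^{(2)}}\to0$. Frobenius is bijective on the global sections of each term. Taking nilpotent parts of the cohomology therefore gives an exact sequence
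\begin{equation}\label{eq_nil}
H^1(X_0,\sO)_{\nil}\to H^1(Y^{(0)},\sO)_{\nil}\to H^1(D,\sO)_{\nil}\to I_{\nil}\to0.
\end{equation}

(1) The kernel and cokernel of $F$ have the same dimension, and the cokernel can only shrink on passing to a quotient. So $\dim\ker(F|I)\leq a(D)$ by \eqref{eq_nil}.

(2) Let $\alpha\in H^0(\omega_0^1)$. On each component of $X_0$, the residue of $\alpha$ along a double curve is a regular function, hence constant. So $\dd\alpha$ has no poles, and it lies in the subspace $H^0(Y^{(0)},\Omega^2)$ of $H^0(\omega_0^2)$. Under Serre duality this subspace is the annihilator of $I$. Thus $\delta\leq\dim H^2(X_0,\sO)-\dim I$, and we conclude by \eqref{eq_delta}.

(3) Let $q$ be the irregularity of $X_K$. The hypothesis gives $b^1=2q$. Global one-forms on $X$ are closed, so $z\geq q$. By semicontinuity and \eqref{eq_b1}, it follows that $\dim H^1(X_0,\sO)=q$. The Picard functor of $X/W$ is an algebraic space locally of finite type, so $\dim\Pic^0(X_0)\geq q$ by semicontinuity of the fiber dimension. Hence $\Pic^0(X_0)$ is smooth. It therefore maps into the reduced identity component $P'$ of $\ker(P\to J)$.

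For an abelian variety $G$, let $\mu(G)=\dim G-f(G)$. This is the dimension of the part of $\Lie G$ on which the $p$-th power operation is nilpotent, and it is additive in sequences which are exact up to isogeny. On the Lie algebra $H^1(\sO)$ of a Picard scheme, the $p$-th power operation is $F$. By \eqref{eq_nil}, the kernel of $(\Lie P)_{\nil}\to(\Lie J)_{\nil}$ comes from $H^1(X_0,\sO)$, so it lies in $(\Lie P')_{\nil}$. Consequently
$$\dim I_{\nil}\leq\mu(J)-\mu(P)+\mu(P')=\mu(A),$$
and we conclude by \eqref{eq_delta}.
\end{proof}

\begin{cor}\label{cor_generic}
Let $d=2$, and suppose $H^2(X,\omega^\bullet)$ is torsion free. Suppose also that, for some $\ell\neq p$, the monodromy operator on $H^2(X_{\overline K},\Q_\ell)$ has no Jordan block of size exactly two. Then \eqref{eq_hodge} degenerates at $E_1$, and the log Hodge numbers of $X_0$ equal the Hodge numbers of $X_K$.
\end{cor}

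\begin{proof}
The weight spectral sequence degenerates at $E_2$ \cite{Nakayama}, so the weight one part of $H^2$ has dimension $2\dim A$. For surfaces the weight filtration is the monodromy filtration \cite{RZ}, so this dimension is the number of Jordan blocks of size two. Thus $A=0$ and $\delta=0$. Now $h^1=b^1=2q$, and semicontinuity gives the equality of Hodge numbers in degree one. The other degrees follow from Serre duality and the constancy of $\chi(\omega^i)$.
\end{proof}

To prove the two propositions we need three lemmas.

\begin{lem}\label{lem_ss}
The Bockstein maps $H^j(X_0,\sO)_{\sss}$ into $H^{j+1}(X_0,\sO)_{\sss}$.
\end{lem}

\begin{proof}
By the Artin-Schreier sequence, $H^j(X_0,\sO)_{\sss}$ is spanned over $k$ by the image of $H^j_{\text{\'et}}(X_0,\F_p)$. The inclusion $\Z/p^2\to\sO_X/p^2$ of \'etale sheaves shows that $\beta$ is compatible with the Bockstein of \'etale cohomology.
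\end{proof}

The next lemma is in line with the Deligne-Illusie theorem for derived de Rham cohomology (compare \cite{Bhatt}).

\begin{lem}\label{lem_kahler}
If $\alpha\in H^0(X_0,\omega_0^1\otimes V)$ is the image of a global section of $\Omega^1_{X_0/k}\otimes V$, then $d_2\alpha=0$.
\end{lem}

\begin{proof}
The map $\res$ kills K\"ahler differentials, so $\res\alpha=0$. Lift the given section locally to $\Omega^1_{X/W}\otimes V$. Since $\Omega^1_{X_0/k}=\Omega^1_{X/W}/p$, two such lifts differ by $p$ times a K\"ahler differential. So $\beta\alpha$ is represented by a cocycle with values in the image of $\Omega^1_{X/W}\otimes V$, and $\res(\beta\alpha)=0$. Apply Corollary \ref{cor_d2}.
\end{proof}

Let $\mathcal C$ be the Cartier operator. Define $\sO_{X_0}$-submodules $B_n\subset F^n_*\omega_0^1$ as usual: $B_0=0$, and $B_{n+1}$ consists of the closed forms $\alpha$ with $\mathcal C\alpha\in B_n$.

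\begin{lem}\label{lem_serre}
The inclusion $B_n\to F^n_*\omega_0^1$ factors $\sO_{X_0}$-linearly through $F^n_*\Omega^1_{X_0/k}$.
\end{lem}

\begin{proof}
Consider Serre's additive map \cite{Serre}
$$s_n:W_n\sO_{X_0}\to\Omega^1_{X_0/k},\qquad(f_0,\dots,f_{n-1})\mapsto\sum_if_i^{\,p^{n-1-i}-1}\dd f_i.$$
As $s_n([g^p]w)=g^{p^n}s_n(w)$, its image is a submodule of $F^n_*\Omega^1_{X_0/k}$. We claim that this image maps isomorphically to $B_n$.

In $\omega_0^1$ we have $\mathcal Cs_n(f_0,\dots,f_{n-1})=s_{n-1}(f_0,\dots,f_{n-2})$, and the kernel of $\mathcal C$ consists of the locally exact forms. By induction, the image of $s_n$ maps onto $B_n$. Suppose $s_n(f_0,\dots,f_{n-1})$ vanishes in $\omega_0^1$. Applying $\mathcal C^{n-1}$ gives $\dd f_0=0$ in $\omega_0^1$, so $f_0$ is a $p$-th power. Repeating the argument, every $f_i$ is a $p$-th power. Then $s_n(f_0,\dots,f_{n-1})$ already vanishes in $\Omega^1_{X_0/k}$.
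\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
The sheaf $\sQ$ embeds in $\sO_{Y^{(1)}}$ compatibly with Frobenius, so $F$ is bijective on $H^0(\sQ)$. Hence $\gamma\res\alpha\in H^1(\sO)_{\sss}$. By Lemma \ref{lem_ss}, the first term in Corollary \ref{cor_d2} lies in $H^2(\sO)_{\sss}$. The second term lies in the $F$-stable subspace $I$.

On the other hand, $F$ factors as
$$H^2(X_0,\sO)\to H^2(X_0,\DR)\to H^2(X_0,F_*\sO),$$
where the first arrow is the edge map of \eqref{eq_conj}. This arrow kills $d_2\alpha$. So $F(d_2\alpha)=0$, and $d_2\alpha$ is equal to its own nilpotent component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_H1}]
For the first assertion we use the subspace of de Rham cohomology considered by Oda \cite{Oda}. Let $B=\bigcup_nH^0(B_n)\subset H^0(\omega_0^1)$. There is an exact sequence
$$0\to H^1(\sO)\to H^1(\DR)\xrightarrow{\ \mathcal C\ }H^0(\omega_0^1)\xrightarrow{\ d_2\ }H^2(\sO).$$
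By Lemmas \ref{lem_kahler} and \ref{lem_serre}, $d_2B=0$. So $\mathcal C^{-1}(B)$ has dimension $\dim H^1(\sO)+\dim B$. The kernel of the projection $\mathcal C^{-1}(B)\to H^1(F_*\sO)$ consists of the closed global forms $\alpha$ with $\mathcal C\alpha\in B$, so it is $B$. Hence the projection is surjective.

For the second assertion, note that $H^1(X_0,L_0^{-p^n})$ and $H^0(X_0,\omega_0^1\otimes L^{-p^n})$ vanish for $n\gg0$, by Serre duality. Suppose the assertion fails. After replacing $L$ by a power, we may assume that $H^1(L_0^{-1})\neq0$ and that $H^1(L_0^{-p^n})=0$ for all $n\geq1$. The sequence $0\to\sO\to F_*\sO\to B_1\to0$ then gives a nonzero section $\alpha_1$ of $B_1\otimes L^{-1}$.

Suppose we have a nonzero
$$\alpha_n\in H^0(B_n\otimes L^{-1})\subset H^0(\omega_0^1\otimes L^{-p^n}).$$
By Lemmas \ref{lem_kahler} and \ref{lem_serre}, $d_2\alpha_n=0$. So $\alpha_n$ comes from
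$$H^1(\DR\otimes L^{-p^n})=H^1(\omega_0^\bullet\otimes L^{-p^{n+1}}).$$
Since $H^1(L_0^{-p^{n+1}})=0$, every class in this group is represented by a closed global form. We obtain $\alpha_{n+1}\in H^0(B_{n+1}\otimes L^{-1})$ with $\mathcal C\alpha_{n+1}=\alpha_n$. Thus $H^0(\omega_0^1\otimes L^{-p^n})\neq0$ for all $n\geq1$, a contradiction.
\end{proof}

\section{Degeneration and vanishing in higher dimension}
In this section $d<p$. For a vector bundle $V$ on $X$, put
$$s^n(V)=\sum_{m\geq1}m\sum_{i+j=n-m}\dim H^j(Y^{(m)},\Omega^i\otimes V).$$
The components of $X_0$ do not contribute to this number. We prove the following theorem.

\begin{thm}\label{thm_higher}
Let $X$ be a semi-stable reduction of relative dimension $d<p$, and let $V$ be a vector bundle on $X$.
\begin{enumerate}
\item On each page of \eqref{eq_conj}, the differential from total degree $n$ has rank at most $s^n(V)+s^{n+1}(V)$. Hence
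$$0\leq h^n(V)-b^n(V)\leq d\bigl(s^{n-1}(V)+2s^n(V)+s^{n+1}(V)\bigr).$$
\item Suppose no module $H^j(X,\omega^i\otimes V)$ has a direct summand $W/p^a$ with $1\leq a\leq d$. Then $h^n(V)=b^n(V)$ for all $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor_KAN}
Let $d<p$, and let $L$ be ample on $X$. Suppose Kodaira-Akizuki-Nakano vanishing holds for the powers of $L$ on $Y^{(m)}$ for all $m\geq1$. This is the case, for instance, if each of these varieties has some lifting to $W_2$. Then
$$H^j(X_0,\omega_0^i\otimes L^{-1})=0\quad\text{for } i+j\leq d-2.$$
\end{cor}

\begin{proof}
The hypothesis gives $s^n(L^{-p^e})=0$ for $n<d$ and $e\geq0$. For $n\leq d-2$ we get $h^n(L^{-p^e})=b^n(L^{-p^e})\leq h^n(L^{-p^{e+1}})$, where the inequality comes from the Hodge filtration. The last number is zero for $e\gg0$.
\end{proof}

Let $\overline\Omega{}^i$ be the image of $\Omega^i_{X_0/k}$ in $\omega_0^i$, and put $\sR^\bullet=\omega_0^\bullet/\overline\Omega{}^\bullet$. Let $\tw_0^\bullet=\bigwedge^\bullet(\tw^1/p)$ be the log de Rham complex of $X_0$ over $k$ with the trivial log structure. The following facts are standard.

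\begin{lem}\label{lem_R}
\begin{enumerate}
\item The inclusion $\overline\Omega{}^\bullet\to\omega_0^\bullet$ lifts to a map of complexes $\overline\Omega{}^\bullet\to\tw_0^\bullet$.
\item The Cartier isomorphism induces $\sH^i(F_*\sR^\bullet)\cong\sR^i$.
\item $\sum_{i+j=n}\dim H^j(X_0,\sR^i\otimes V)\leq s^n(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaves $\tw_0^i$ and $\omega_0^i$ are locally free, and $\Omega^i_{X_0/k}$ injects into both over the smooth locus. So its two images are isomorphic, which is (1).

The sheaf $\overline\Omega{}^i$ has the resolution $\Omega^i_{Y^{(0)}}\to\Omega^i_{Y^{(1)}}\to\cdots$ (Proposition 1.5 \cite{Friedman}). The Cartier isomorphisms of the $Y^{(m)}$ therefore give $\sH^i(F_*\overline\Omega{}^\bullet)\cong\overline\Omega{}^i$. This is compatible with the Cartier isomorphism of $\omega_0^\bullet$, as one checks on the smooth locus. Statement (2) follows.

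Let $P_m$ be the filtration of $\tw_0^\bullet$ by the number of log poles. Then $P_0\tw_0^i=\overline\Omega{}^i$, and the residue identifies $P_{m+1}\tw_0^{i+1}/P_m$ with $\Omega^{i-m}_{Y^{(m)}}$. Steenbrink's complex
$$0\to\omega_0^{i-1}\to\tw_0^i/P_0\to\tw_0^{i+1}/P_1\to\tw_0^{i+2}/P_2\to\cdots,$$
whose maps are $\dlog p\wedge{}$, is exact \cite{Steenbrink}. Like the previous resolution, this is a local statement whose proof works in any characteristic (compare \cite{Mokrane}). The cokernel of the first map is $\sR^i$. So $\sR^i$ has a resolution whose term in degree $u\geq0$ is $\tw_0^{i+u+1}/P_{u+1}$. This term has graded pieces $\Omega^{i+u-m}_{Y^{(m)}}$ for $m>u$. Counting dimensions gives (3).
\end{proof}

The main step is to lift $\DR$ to a complex on $X$ with an operator which plays the role of $p$ times the Sen operator. The use of a symmetric power to recover $\DR$ from $\tau_{\leq1}\DR$ follows Achinger and Suh \cite{AS}.

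\begin{prop}\label{prop_sen}
There is a bounded complex $\sK$ of vector bundles on $X$, with an endomorphism $\Theta$, such that:
\begin{enumerate}
\item $\sH^i(\sK)\cong\omega^i$, and $\Theta$ acts on this sheaf as $p(d-i)$;
\item $\sK/p\cong\DR$ in $D(X_0)$, compatibly with (1) and the Cartier isomorphism;
\item the endomorphism of $\DR$ induced by $\Theta$ factors through $\DR\to F_*\sR^\bullet$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_higher}]
(1) Let $\iota:\sK'\to\sK$ be the fiber of $\sK\to\DR\to F_*\sR^\bullet$ in $D(X)$. By Lemma \ref{lem_R} (2), $\sH^i(\sK')$ is the kernel $\omega'^i$ of $\omega^i\to\sR^i$. By Proposition \ref{prop_sen} (3), the composite of $\Theta\iota$ with $\sK\to\sK/p$ is zero. So $\Theta\iota=p\Theta'$ for some $\Theta':\sK'\to\sK$. As $\omega^i$ has no $p$-torsion, $\Theta'=(d-i)\iota$ on $\sH^i$.

Tensor with $V$ and apply $\otimes^L_Wk$. The canonical filtration of $\sK'$ gives a spectral sequence $E_2'^{ji}=H^j(\omega'^i/p\otimes V)$. Both $\iota$ and $\Theta'$ map it to \eqref{eq_conj}, and $\Theta'=(d-i)\iota$ on row $i$ of each page. The differential on page $r$ lowers $i$ by $r-1$, and it vanishes unless $1\leq r-1\leq d<p$. Since $\iota$ and $\Theta'$ both commute with it, we get
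\begin{equation}\label{eq_zero}
d_r\iota=\iota d_r'=0.
\end{equation}

Fix $n$. On page $r$, let $c_r$ be the dimension of the cokernel of $\iota$ in total degree $n$, and $\kappa_r$ the dimension of its kernel in total degree $n+1$. Let $\rho_r$ and $\rho_r'$ be the ranks of $d_r$ and $d_r'$ from total degree $n$. From \eqref{eq_zero} we obtain
$$\rho_r\leq c_r,\qquad c_{r+1}\leq c_r-\rho_r+\rho_r',\qquad\kappa_{r+1}\leq\kappa_r+\rho_r-\rho_r'.$$
So $c_r+\kappa_r$ does not increase, and $\rho_r\leq c_2+\kappa_2$ for all $r$. The cone of $\omega'^i/p\to\omega_0^i$ is $\sR^i\otimes^L_Wk$, whose cohomology sheaves are $\sR^i$ in degrees $-1$ and $0$. By Lemma \ref{lem_R} (3),
$$c_2+\kappa_2=\sum_{i+j=n}\dim H^j\bigl((\sR^i\otimes^L_Wk)\otimes V\bigr)\leq s^n(V)+s^{n+1}(V).$$
At most $d$ pages have a nonzero differential, which gives the second inequality.

(2) Let $H_i$ be the minimal complex of finite free $W$-modules representing $R\Gamma(X,\omega^i\otimes V)[-i]$. By hypothesis, its differential $\partial_0$ is divisible by $p^{d+1}$. The complex $R\Gamma(X,\sK\otimes V)$, filtered by the truncations of $\sK$, is an iterated extension of the $H_i$. So it is represented by $\bigoplus_iH_i$ with a differential $\partial=\partial_0+\dots+\partial_d$, where $\partial_r$ lowers $i$ by $r$. Likewise $\Theta$ is represented by $\Theta_0+\dots+\Theta_d$. After a filtered homotopy we may assume that $\Theta_0=p(d-i)$ on $H_i$. The part of $[\Theta,\partial]=0$ which lowers $i$ by $r$ reads
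$$pr\,\partial_r=\sum_{s<r}[\partial_s,\Theta_{r-s}].$$
By induction, $\partial_r$ is divisible by $p^{d+1-r}$. Thus $\partial\equiv0$ modulo $p$, and $b^n(V)=h^n(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sen}]
Choose a surjection $G^1\to\tw^1$ from a vector bundle, and let $S$ be the kernel of $G^1\to\omega^1$. Then $S$ is a vector bundle with a map $\sigma:S\to\sO_{X_0}$, and \eqref{eq_mon} is the pushout of $0\to S\to G^1\to\omega^1\to0$ along $\sigma$. Put
$$G^0=\{(s,f)\in S\oplus\sO_X:\ \sigma(s)=f\bmod p\}.$$
We get an exact sequence of vector bundles
$$0\to\sO_X\xrightarrow{\ 1\mapsto(0,p)\ }G^0\to G^1\to\omega^1\to0,$$
whose class is $\pm\widetilde\beta(\nu)$ by construction. Define an endomorphism $\theta$ of the complex $G=[G^0\to G^1]$ by $\theta(s,f)=(0,pf)$ on $G^0$ and by zero on $G^1$. It acts as $p$ on $\sH^0$ and as $0$ on $\sH^1$.

Let $\sK$ be the $d$-th graded symmetric power of $G$, so that $\sK^i=\Sym^{d-i}G^0\otimes\bigwedge^iG^1$. It is a direct summand of $G^{\otimes d}$, because $d<p$. Let $\Theta$ be the derivation induced by $\theta$. Locally $G$ is the sum of $\sO_X$, $\omega^1[-1]$ and a contractible complex. This proves (1).

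By Theorem \ref{thm_ob}, there is an isomorphism $G/p\cong\tau_{\leq1}\DR$ which is the identity on $\sH^0$ and $\pm1$ on $\sH^1$. Using the product of $\DR$, we obtain
\begin{equation}\label{eq_mult}
\sK/p\to(G/p)^{\otimes d}\to\DR\otimes^L\cdots\otimes^L\DR\to\DR.
\end{equation}
The Cartier isomorphism is multiplicative, so on $\sH^i$ this map is multiplication by a nonzero element of $\F_p$. After rescaling the isomorphisms in (1), this proves (2).

Let $N:\DR\to\DR$ be the monodromy operator, that is, the connecting morphism of
$$0\to\DR[-1]\xrightarrow{\ \dlog p\wedge\ }F_*\tw_0^\bullet\to\DR\to0.$$
The inverse Cartier operator $\dlog m\mapsto\dlog m$ maps $\tw_0^1$ to $\sH^1(F_*\tw_0^\bullet)$. It shows that $N$ is zero on $\sH^1$, as it is on $\sH^0$. It also identifies the resulting extension $\sH^1(F_*\tw_0^\bullet)$ of $\omega_0^1$ by $\sO_{X_0}$ with $\tw_0^1$.

An endomorphism of $\tau_{\leq1}\DR$ which is zero on cohomology sheaves factors through a morphism $\omega_0^1[-1]\to\sO_{X_0}$. Up to sign, this morphism is the class of the extension given by $\sH^1$ of the fiber of the endomorphism. For $N$ this class is $\pm\nu$, as we have just seen. For $\theta$ modulo $p$ it is also $\pm\nu$, since $\theta$ modulo $p$ is induced by $\sigma$. So $\theta=\pm N$ on $\tau_{\leq1}\DR$.

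The complex $F_*\tw_0^\bullet$ is a differential graded algebra in which $\DR[-1]$ is an ideal of square zero. Hence $N$ satisfies the Leibniz rule for the product $\DR\otimes^L\DR\to\DR$. It follows that \eqref{eq_mult} carries $\Theta$ to $\pm N$. By Lemma \ref{lem_R} (1), the composite of $F_*\overline\Omega{}^\bullet\to\DR$ with $N$ is zero. So $N$ factors through $F_*\sR^\bullet$, which proves (3).
\end{proof}

\end{document}
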